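\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem*{prop*}{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{kor*}{Corollary}
\newcommand{\im}{\operatorname{im}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\ze}{\zeta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\td}{\tilde d}
\newcommand{\tD}{\tilde D}
\newcommand{\tL}{\tilde L}

\begin{document}
\title[Deformation complexes]{Deformation Complexes for Parabolic
Geometries\\ with Restricted Harmonic Curvature}
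\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a deformation complex for each class of regular normal
parabolic geometries defined by the vanishing of harmonic curvature
components. Its cohomology in degrees zero, one and two gives
infinitesimal automorphisms, infinitesimal deformations, and an
obstruction space. For torsion free geometries of any type, the complex
is what remains of the BGG sequence of the deformation connection when
all bundles above an allowed curvature component in the Bruhat order are
deleted. This settles the case of quaternionic contact structures in
dimension seven, which was left open by \v Cap.

For Lie algebras with simple complexification, we prove that the same
description holds in the presence of torsion, with exactly one family of
exceptions. For that family we determine the complex, and we show by an
example that the larger sequence is not a complex.
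\end{abstract}

\maketitle

\section{Introduction}\label{1}
Many geometric structures become interesting only after an
integrability condition has been imposed. Deformations which preserve
such a condition are best studied through a complex of linear
differential operators. The first operator produces the trivial
deformations, the second linearizes the condition, and the later ones
express identities satisfied by this linearization. The models are the
Kodaira--Spencer complex and the complex for anti self dual conformal
structures. For parabolic geometries, the natural integrability
conditions require some components of the harmonic curvature to vanish.

In \cite{Cap}, \v Cap showed that infinitesimal deformations of any
regular normal parabolic geometry are described by the first two
operators in the BGG sequence of a connection $\tilde\nabla$ on the
adjoint tractor bundle. This sequence is a complex for locally flat
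geometries, a case treated earlier in \cite{CD}. For curved geometries,
he obtained deformation complexes in several torsion free cases:
Grassmannian, quaternionic, Lagrangean contact and CR structures, and
quaternionic contact structures of dimension at least $11$. These
complexes come from the work \cite{CS1} of \v Cap and Sou\v cek on the
BGG sequence of the tractor connection $\nabla$, and the two connections
are compared by a homogeneity argument. That argument does not apply to
quaternionic contact structures in dimension seven, and this case is left
open in \cite[4.6]{Cap}. For the standard structure on $S^7$, a complex
was computed by Duchemin \cite{Duch}. Further subcomplexes of curved BGG
sequences arise from the relative theory of \cite{CS2}, but these are
not built from $\tilde\nabla$.

Here we work with $\tilde\nabla$ throughout and treat all types of
geometries and all such curvature conditions. The bundles $\cH_w$ in the
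BGG sequence are indexed by a Hasse diagram. Let $S$ be the set of
elements of length two whose curvature components are allowed to be
nonzero. Theorem \ref{3.4} gives a canonical quotient of the BGG
sequence which is a deformation complex for this class, and Proposition
\ref{3.5} shows that obstructions lie in its second cohomology.

The main problem is to find the bundles in this complex. The arrows in
the BGG resolution are the covering relations of the Bruhat order, see
\cite{Lep}. So the best one can expect is the \textit{truncated
sequence}, formed by all $\cH_w$ for which $w$ does not lie above an
element of $S$. We show in \ref{4.1} that this is the answer for
torsion free geometries of every type. We then drop torsion freeness
and assume that the Lie algebra has simple complexification. By Theorems
\ref{4.2} and \ref{4.3}, the truncated sequence is a complex on all
geometries in the class, except for precisely one curvature condition
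for each of the algebras $\mathfrak{sl}(\ell+1,\mathbb R)$ with
$\ell\geq4$ (up to the symmetry of the Dynkin diagram). In these cases
exactly $\ell-3$ further bundles are lost. If the complexification is
not simple and torsion is allowed, the complex still exists, but we do
not determine all its bundles. Analytic questions, such as convergence
of formal deformations, are not considered.

The method is to divide the twisted de Rham sequence by a differential
ideal which contains the curvature. It builds on several known ideas.
The passage from the harmonic to the full curvature for submodules that
are stable under insertions is from \cite[3.2]{Ctw}. Weights were used
to detect vanishing compositions in \cite{CS1}, and nested parabolic
subalgebras are the basis of \cite{Ctw,CS2}. Our counterexample deforms
a Lie bracket by a harmonic cochain, as is done in \cite{KT}.

\section{Some background}\label{2}
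We fix notation and state the results we use. General references are
\cite{book} for parabolic geometries and \cite{CSS,CD} for BGG
sequences.

\subsection{Kostant's theorem}\label{2.1}
Let $\fg=\fg_-\oplus\fg_0\oplus\fp_+$ be a real $|k|$--graded semisimple
Lie algebra, let $\fp=\fg_0\oplus\fp_+$, and let $G_0\subset P\subset G$
be corresponding groups. In algebraic arguments we complexify all spaces
without changing the notation. We identify $\fp_+$ with
$(\fg/\fp)^*\cong\fg_-^*$ and put $C=\La^*\fp_+\otimes\fg$. On $C$ we
have the cohomology differential $\partial$ of $\fg_-$, the Kostant
codifferential $\partial^*$, and
$\square=\partial\partial^*+\partial^*\partial$. For $Z\in\fp_+$ they
satisfy
\begin{equation}\label{cartan}
\partial(Z\wedge\ph)=\partial Z\wedge\ph-Z\wedge\partial\ph,\qquad
\partial^*(Z\wedge\ph)=-Z\cdot\ph-Z\wedge\partial^*\ph .
\end{equation}
Let $\iota_Y$ be the contraction of the form part with $Y\in\fg$, which
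is zero for $Y\in\fp$. The \textit{insertion} $i_\ph\ps$ is defined by
$i_{a\otimes Y}\ps=a\wedge\iota_Y\ps$. It is a $\fg_0$--equivariant
bilinear operation on $C$.

We number the simple roots $\al_i$ as Bourbaki does and let $\Si$ be the
set of crossed nodes. We write $\ze_i(\mu)$ for the coefficient of
$\al_i$ in a weight $\mu$, so the homogeneity of $\mu$ is
$\sum_{i\in\Si}\ze_i(\mu)$. The Hasse diagram $W^\fp$ consists of the
Weyl group elements all of whose reduced words begin with a crossed
node. Let $\cW$ be the disjoint union of copies of $W^\fp$, one for each
simple ideal of $\fg_{\mathbb C}$, with the Bruhat order on each copy.
For $w\in\cW$, we denote by $|w|$ its length and by $\theta$ the highest
root of the ideal in question.

By \cite{Kos}, $C=\im\partial\oplus\ker\square\oplus\im\partial^*$ and
$\ker\partial^*=\ker\square\oplus\im\partial^*$. On forms with values in
one simple ideal, $\square$ acts by a scalar on each $\fg_0$--isotypic
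component. Moreover, $\ker\square=\bigoplus_{w\in\cW}H_w$ for pairwise
non--isomorphic irreducible $\fg_0$--modules $H_w\subset C^{|w|}$. If
$\Phi_w$ is the set of positive roots $\al$ for which $w^{-1}\al$ is
negative, and $\rho$ is half the sum of the positive roots, then a
lowest weight vector of $H_w$ and its weight are
\begin{equation}\label{lowest}
\ph_w=\Big(\bigwedge_{\al\in\Phi_w}e_\al\Big)\otimes e_{-w\theta},
\qquad \mu_w=\rho-w(\rho+\theta).
\end{equation}
If $v\leq w$, then $\mu_w-\mu_v$ and $v\theta-w\theta$ are non--negative
combinations of simple roots. We say that $w$ \textit{involves} $i$ if
$s_i\leq w$, and that $w$ \textit{omits} $i$ otherwise. Then
$\ze_i(\mu_w)\geq-\ze_i(\theta)$, with equality exactly if $w$ omits
$i$. For $A\subset\cW$ we put $H_A=\bigoplus_{w\in A}H_w$.

\subsection{The deformation connection}\label{2.2}
Let $(\cG\to M,\om)$ be a regular normal parabolic geometry of type
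$(G,P)$, with adjoint tractor bundle $\mathcal AM$. We view elements of
$\Om^k=\Om^k(M,\mathcal AM)$ as $P$--equivariant functions $\cG\to C^k$.
So the curvature $\ka$ has values in the part of $\ker\partial^*$ of
positive homogeneity. We write $\pi_H$ for the projection to
$\ker\square$, and $\ka_H=\pi_H\ka$.

Choose a homogeneous basis $X_a$ of $\fg_-$ with dual basis $Z^a$ of
$\fp_+$, and put $\delta\ph=\sum_aZ^a\wedge(\om^{-1}(X_a)\cdot\ph)$.
From $\om([\om^{-1}(X),\om^{-1}(Y)])=[X,Y]-\ka(X,Y)$ one gets
$d^\nabla\ph=\delta\ph+\partial\ph+i_\ka\ph$ for the tractor connection
$\nabla$. Hence the Bianchi identity, which holds for every Cartan
connection, is
\begin{equation}\label{bianchi}
\delta\ka+\partial\ka+i_\ka\ka=0 .
\end{equation}
Put $\tilde\nabla s=\nabla s+i_s\ka$, and let $\td$ be the covariant
exterior derivative of $\tilde\nabla$. By \cite[Lemma 3.3]{Cap}, for
$\ph\in\Om^k$, $a\in\Om^k(M)$ and $s\in\Om^0$ we have
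\begin{equation}\label{td}
\td\ph=\delta\ph+\partial\ph+i_\ka\ph+(-1)^ki_\ph\ka,\qquad
\td\td(a\otimes s)=a\wedge D_s\ka .
\end{equation}
Here $D_s\ka$ is the derivative of the function $\ka$ along the vector
field $\om^{-1}(s)$. We need the following further results from
\cite[3.2--3.6]{Cap}.

(a) Infinitesimal deformations of $\om$ are elements $\ph\in\Om^1$, and
the trivial ones are those of the form $\tilde\nabla s$. The induced
change of the curvature function is $\td\ph$, and $\ph$ is called normal
if $\partial^*\td\ph=0$.

(b) The operator $\partial^*\td$ is bijective on sections of
$\im\partial^*$. For a section $\al$ of the bundle $\cH$ associated to
$\ker\partial^*/\im\partial^*\cong\ker\square$, there is a unique form
$\tL\al$ with $\partial^*\tL\al=0$, $\pi_H\tL\al=\al$ and
$\partial^*\td\tL\al=0$. The BGG operators are $\tD=\pi_H\td\tL$.

(c) The kernel of $\tD$ in degree zero is isomorphic to the space of
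infinitesimal automorphisms. In degree one, $\tL$ induces a bijection
from the cokernel of $\tD$ onto the space of normal infinitesimal
deformations modulo trivial ones.

\subsection{Curvature conditions}\label{2.3}
A \textit{curvature condition} is a set $S\subset\cW$ of elements of
length two such that $H_S$ lies in positive homogeneity and is stable
under $G_0$ and complex conjugation. A regular normal geometry is
\textit{of class $S$} if $\ka_H$ has values in $H_S$. An infinitesimal
deformation $\ph$ is of class $S$ if it is normal and $\pi_H\td\ph$ has
values in $H_S$. We put
$$
U_S=\{w\in\cW: w\geq u\text{ for some }u\in S\},\qquad
W_S=\cW\setminus U_S .
$$
Up to inner automorphisms of the complexification of $\fg_0$, the group
$G_0$ and the conjugation act by symmetries of the Dynkin diagram. These
preserve the Bruhat order, so $H_{U_S}$ and $H_{W_S}$ define real
subbundles of $\cH$. The \textit{truncated sequence} is formed by the
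components of $\tD$ between the bundles indexed by $W_S$.

We recall that $v\leq w$ if and only if some reduced word for $v$ is a
subword of a given reduced word for $w$, see \cite[2.2]{BB}. This has
the following consequences.

(W1) If $w$ lies above neither $s_is_j$ nor $s_js_i$, then $w$ omits $i$
or $j$.

(W2) If $w\in W^\fp$ involves an uncrossed node $j$, then there is a
path $i_0,\dots,i_r=j$ in the Dynkin diagram, on which only $i_0$ is
crossed, such that $s_{i_0}\cdots s_{i_r}\leq w$.

To see (W2), note that the first occurrence of an uncrossed letter
cannot be moved to the front. So it is preceded by a neighbour, and we
repeat the argument with the first occurrence of that neighbour.

\section{Ideals and deformations}\label{3}

\subsection{Ideals}\label{3.1}
By an \textit{ideal} we mean a graded $\fg_0$--submodule $I\subset C$
which is stable under $\partial$, $\partial^*$, and wedge products with
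$\fp_+$. It is a $\fp$--submodule by \eqref{cartan}. We call $I$
\textit{closed} if $i_\ph\ps\in I$ for all $\ph,\ps\in I$. An ideal is
stable under $\square$, so its harmonic part $\pi_H(I)=I\cap\ker\square$
is a sum of some of the $H_w$. Since $\square$ is invertible on its
image, an element $\ps\in C$ lies in $I$ as soon as $\pi_H\ps$ and
$\square\ps$ do.

\begin{lem*}
(1) Let $\ze=\sum t_i\ze_i$ with all $t_i\geq0$, and let $m\in\mathbb R$.
The largest $\fg_0$--submodule $I(\ze,m)\subset C$ all of whose weights
satisfy $\ze(\mu)\geq m$ is an ideal. It contains $H_w$ if and only if
$\ze(\mu_w)\geq m$, and it is closed if $m\geq0$.

\noindent
(2) For any set $S$ of elements of length two, the sum of $H_S$,
$\partial^*(C^3)$ and all $C^k$ with $k\geq3$ is a closed ideal.
\end{lem*}
\begin{proof}
(1) All the operations are $\fg_0$--equivariant. The maps $\partial$ and
$\partial^*$ preserve weights, wedge products with $\fp_+$ add positive
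roots, and weights add under insertions. The statement on $H_w$ holds
since $\mu_w$ is its lowest weight.

(2) The part in degree two is killed by $\partial^*$ and contains
$\partial^*(C^3)$. All other operations lead to degrees at least three.
\end{proof}

Intersections of closed ideals are closed ideals. So for a curvature
condition $S$, there is a smallest closed ideal $I_S$ which contains
$H_{U_S}$. It is stable under $G_0$ and conjugation. The set of
\textit{retained} elements is
$$
R_S=\{w\in\cW:H_w\not\subset I_S\}\subset W_S .
$$
By part (2) of the lemma, $R_S$ and $W_S$ have the same elements of
length at most two. By part (1), $I_S$ lies in positive homogeneity.

\subsection{Changing the parabolic subalgebra}\label{3.2}
Let $\fq\supset\fp$ be obtained by removing some crosses. Write
$\fg=\fq_-\oplus\fq_0\oplus\fq_+$ and $C_\fq=\La^*\fq_+\otimes\fg$.
For $\fr=\fp_+\cap\fq_0$ we get $C=\La^*\fr\otimes C_\fq$. Each
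$w\in W^\fp$ factors uniquely as $w=vw^\fq$, with $v$ in the Weyl group
of $\fq_0$ and $w^\fq\in W^\fq$. We have $w^\fq\leq w$, and
$w\mapsto w^\fq$ preserves the order, see \cite[2.4, 2.5]{BB}.

\begin{lem*}
If $I\subset C_\fq$ is an ideal for $\fq$, then
$\hat I=\La^*\fp_+\wedge I=\La^*\fr\otimes I$ is an ideal in $C$, which
is closed if $I$ is closed. It contains $H_w$ if and only if $I$
contains the harmonic component of $C_\fq$ indexed by $w^\fq$.
\end{lem*}
\begin{proof}
Since $I$ is a $\fq$--module, $\hat I$ is a $\fp$--module. On $C_\fq$
the two codifferentials agree, while
$\partial\ph=\partial_\fq\ph+\sum Z^a\wedge(X_a\cdot\ph)$, with the sum
over dual bases of $\fr$ and $\fg_-\cap\fq_0$. So $\partial$ and
$\partial^*$ map $I$ to $\hat I$, and $\hat I$ is an ideal by
\eqref{cartan}. For $a,b\in\La^*\fr$ and $\ph,\ps\in I$ we have
$$
i_{a\wedge\ph}(b\wedge\ps)=a\wedge(i_\ph b)\wedge\ps\pm
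a\wedge b\wedge i_\ph\ps,
$$
where $i_\ph b\in\La^*\fp_+$. The first term always lies in $\hat I$,
and the second one does if $I$ is closed.

Finally, $\Phi_w=\Phi_v\sqcup v\Phi_{w^\fq}$, and the two parts consist
of roots of $\fr$ and of $\fq_+$, respectively. By \eqref{lowest},
$\ph_w$ is therefore the product of a nonzero element of $\La^*\fr$
with an extremal weight vector of the component indexed by $w^\fq$.
\end{proof}

\begin{kor*}
An element $w\in W_S$ is retained if, for some $\fq\supset\fp$, one of
the following holds.

\noindent
(A) $S\subset W^\fq$ and $|w^\fq|\leq2$.

\noindent
(B) There is $\ze=\sum t_i\ze_i$ with all $t_i\geq0$ such that
$\ze(\mu_{w^\fq})<0$ and $\ze(\mu_{u^\fq})\geq0$ for all $u\in S$.
\end{kor*}
\begin{proof}
In $C_\fq$, take the ideal from Lemma \ref{3.1}(2) in case (A), and
$I(\ze,0)$ in case (B). Since $v\geq u$ implies $v^\fq\geq u^\fq$, the
closed ideal $\hat I$ contains $H_{U_S}$. It does not contain $H_w$. In
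case (A) this uses $w^\fq\leq w$, which gives $w^\fq\notin S$.
\end{proof}

\subsection{Forms with values in the ideal}\label{3.3}
Fix a geometry of class $S$. Let $\Om_S$ be the space of those
$\mathcal AM$--valued forms whose equivariant functions have values in
$I_S$.

\begin{prop*}
(1) The curvature $\ka$ lies in $\Om_S$.

\noindent
(2) We have $\td\,\Om_S\subset\Om_S$, and $\td\td\ph\in\Om_S$ for every
form $\ph$.

\noindent
(3) If $\partial^*\ph=0$, $\pi_H\ph$ has values in $I_S$, and
$\partial^*\td\ph\in\Om_S$, then $\ph\in\Om_S$.
\end{prop*}
\begin{proof}
(1) Split $\ka=\sum_{j\geq1}\ka_j$ by homogeneity, and assume that
$\ka_i$ has values in $I_S$ for all $i<j$. By \eqref{bianchi},
$-\partial\ka_j$ is a sum of terms
$Z^a\wedge(\om^{-1}(X_a)\cdot\ka_i)$ and $i_{\ka_i}\ka_{i'}$ with
$i,i'<j$. These have values in $I_S$, and hence so does
$\square\ka_j=\partial^*\partial\ka_j$. As $\pi_H\ka_j$ has values in
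$H_S$, the function $\ka_j$ has values in $I_S$.

(2) This follows from \eqref{td}, since $I_S$ is a closed ideal which
contains the values of $\ka$, and thus those of $D_s\ka$.

(3) By \eqref{td} and regularity, $\td-\partial$ raises homogeneity. So
the component of $\partial^*\td\ph$ of homogeneity $j$ is the sum of
$\square\ph_j$ and of terms built from the $\ph_i$ with $i<j$. By
induction the latter terms have values in $I_S$, and we conclude as
in (1).
\end{proof}

\subsection{The deformation complex}\label{3.4}
Let $\cH^k_S\subset\cH$ be the real subbundle defined by the elements of
$R_S$ of length $k$. Let $\mathcal K\subset\cH$ be the complementary
subbundle, which is defined by the harmonic part of $I_S$.

\begin{thm*}
On any regular normal parabolic geometry of class $S$, the components of
the BGG operators $\tD$ form a complex
$$
0\to\Ga(\cH_S^0)\to\Ga(\cH_S^1)\to\Ga(\cH_S^2)\to\Ga(\cH_S^3)\to\cdots,
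$$
which is a quotient of the BGG sequence of $\tilde\nabla$. Its
cohomology in degree zero is the space of infinitesimal automorphisms.
Its cohomology in degree one is the space of infinitesimal deformations
of class $S$ modulo trivial ones. Any infinitesimal deformation of class
$S$ is regular.
\end{thm*}
\begin{proof}
If $\al\in\Ga(\mathcal K)$, then $\tL\al\in\Om_S$ by Proposition
\ref{3.3}(3). Hence $\td\tL\al\in\Om_S$ and $\tD\al\in\Ga(\mathcal K)$.
So $\tD$ descends to $\cH/\mathcal K\cong\bigoplus_k\cH^k_S$.

For arbitrary $\al\in\Ga(\cH)$, put $\ps=\td\tL\al-\tL\tD\al$. Then
$\partial^*\ps=0$, $\pi_H\ps=0$, and
$\partial^*\td\ps=\partial^*\td\td\tL\al\in\Om_S$. Thus $\ps\in\Om_S$,
and so $\td\tL\tD\al=\td\td\tL\al-\td\ps$ lies in $\Om_S$. Applying
$\pi_H$ gives $\tD\tD\al\in\Ga(\mathcal K)$, so the quotient is a
complex.

The bundle $\mathcal K$ vanishes in degrees zero and one, and
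corresponds to $H_S$ in degree two. Hence $\al\in\Ga(\cH^1_S)$ is a
cocycle exactly if $\tL\al$ is of class $S$. Trivial deformations are of
class $S$, since $\td\tilde\nabla s=D_s\ka$. The claims on cohomology
now follow from \ref{2.2}(c). Finally, if $\ph$ is of class $S$, then
Proposition \ref{3.3}(3) applies to $\td\ph$. So $\td\ph$ has values in
$I_S$, which lies in positive homogeneity, and this is the meaning of
regularity.
\end{proof}

\subsection{Obstructions}\label{3.5}
Consider a formal series $\om_t=\om+\sum_{j\geq1}t^j\ph_j$ with
$\ph_j\in\Om^1$, and let $\ka+\sum_{j\geq1}t^j\ka^{(j)}$ be its
curvature function. We say that $\ph_1,\dots,\ph_r$ define a
\textit{deformation of class $S$ and order $r$} if, for $j\leq r$, we
have $\partial^*\ka^{(j)}=0$ and $\pi_H\ka^{(j)}$ has values in $H_S$.

\begin{prop*}
A deformation of class $S$ and order $r$ determines an element in the
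second cohomology of the complex in Theorem \ref{3.4}. This element
vanishes if and only if the deformation extends to order $r+1$.
\end{prop*}
\begin{proof}
Apply \eqref{bianchi} to $\om_t$ and take the coefficient of $t^j$. By
\eqref{td}, this expresses $-\td\ka^{(j)}$ as a sum of terms
$Z^a\wedge(\xi\cdot\ka^{(i)})$ and $i_{\ka^{(i)}}\ka^{(i')}$, where
$\xi$ is a vector field, $i,i'<j$, and $\ka^{(0)}=\ka$. By induction and
Proposition \ref{3.3}(3), we get $\ka^{(j)}\in\Om_S$ for $j\leq r$. Then
$\td\ka^{(r+1)}\in\Om_S$ for every choice of $\ph_{r+1}$.

Adding $\ph$ to $\ph_{r+1}$ adds $\td\ph$ to $\ka^{(r+1)}$. By
\ref{2.2}(b) we can arrange that $\partial^*\ka^{(r+1)}=0$, and the
remaining freedom is to add a normal $\ph$. Put
$\beta=\pi_H\ka^{(r+1)}$. Proposition \ref{3.3}(3) gives
$\ka^{(r+1)}-\tL\beta\in\Om_S$, so $\tD\beta\in\Ga(\mathcal K)$. Thus
the component of $\beta$ in $\cH^2_S$ is a cocycle. By \ref{2.2}(c), the
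remaining freedom changes it by an arbitrary coboundary. An extension to
order $r+1$ is a choice for which this component is zero.
\end{proof}

\section{The bundles in the deformation complex}\label{4}
We now determine $R_S$. Whenever $R_S=W_S$, the complex in Theorem
\ref{3.4} is the whole truncated sequence.

\subsection{Torsion free geometries}\label{4.1}
A torsion free geometry is of class $S$ for a set $S$ with
$H_S\subset\La^2\fp_+\otimes\fp$. For such sets there is no restriction
on $\fg$.

\begin{thm*}
If $H_S\subset\La^2\fp_+\otimes\fp$, then $R_S=W_S$ and
$I_S\subset\La^*\fp_+\otimes\fp$. In particular, for any type $(G,P)$
the truncated sequence is a deformation complex in the category of
torsion free normal geometries of class $S$.
\end{thm*}
\begin{proof}
Let $J$ be the span of all wedge products of $\La^*\fp_+$ with the
$\fp_+$--module generated by $H_{U_S}$. This module lies in
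$\ker\partial^*$, so $J$ is stable under $\partial^*$ by \eqref{cartan}.
Also, $J$ is a sum of $\fg_0$--submodules with values in single simple
ideals, so it is stable under $\square$. The space
$\{\ph\in J:\partial\ph\in J\}$ contains $H_{U_S}$. It is stable under
wedge products by \eqref{cartan}, and under $\partial^*$ because
$\partial\partial^*=\square-\partial^*\partial$. Hence it is stable
under $\fp_+$ and equals $J$. So $J$ is the smallest ideal containing
$H_{U_S}$.

If $v\geq u\in S$, then $u\theta-v\theta$ is a non--negative combination
of simple roots, so $H_v$ has values in $\fp$ by \eqref{lowest}. Hence
$J\subset\La^*\fp_+\otimes\fp$, all insertions between elements of $J$
vanish, and $I_S=J$.

It now suffices to find, for each $u=s_is_j\in S$, an ideal whose
harmonic part is $\bigoplus_{v\geq u}H_v$. Indeed, the sum of these
ideals contains $J$ and has harmonic part $H_{U_S}$. We work with forms
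having values in the simple ideal which belongs to $u$, and put
$m_k=1-\ze_k(\theta)$. If $i$ and $j$ are not adjacent, we take
$I(\ze_i,m_i)\cap I(\ze_j,m_j)$. This contains $H_v$ exactly if $v$
involves $i$ and $j$, that is, if $v\geq u$. If they are adjacent, let
$\fq$ have $i$ as its only crossed node, and apply Lemma \ref{3.2} to
$I(\ze_j,m_j)\subset C_\fq$. The result contains $H_v$ exactly if
$v^\fq$ involves $j$. By (W2) this means $v^\fq\geq u$, which is
equivalent to $v\geq u$.
\end{proof}

\subsection{Geometries with torsion}\label{4.2}
From now on $\fg_{\mathbb C}$ is simple of rank $\ell$. We abbreviate
$s_is_j$ to $(ij)$ or $(i,j)$. We call $S$ \textit{exceptional} if, up
to the symmetry of the Dynkin diagram,
$$
\fg_{\mathbb C}\text{ is of type }A_\ell\text{ with }\ell\geq4,\qquad
\Si=\{2,3\},\qquad S=\{(21),(32)\}.
$$

\begin{thm*}
Let $\fg_{\mathbb C}$ be simple. If $S$ is not exceptional, then
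$R_S=W_S$, so the truncated sequence is a deformation complex on each
geometry of class $S$. If $S$ is exceptional, then all elements of $W_S$
other than $s_2s_3\cdots s_k$ with $4\leq k\leq\ell$ are retained.
\end{thm*}
\begin{proof}
If $S$ is empty, then $I_S=0$. If $\ell=2$ and $S$ is not empty, then
all elements of $W_S$ have length at most two. So let $\ell\geq3$ and
$S\neq\emptyset$. With $a_k=1+\langle\theta,\al_k^\vee\rangle$, formula
\eqref{lowest} gives
$$
\mu_{(ij)}=(a_i-a_j\langle\al_j,\al_i^\vee\rangle)\al_i+a_j\al_j-\theta .
$$
For $k\neq i,j$, the coefficient of $\al_k$ is $-\ze_k(\theta)\leq-1$.
For $(ij)$ to lie in $W^\fp$, the node $i$ must be crossed, and so must
$j$ if the two are not adjacent. Inserting the highest roots, one finds
the elements which have positive homogeneity for some $\Si$; compare
\cite{Yam}. Up to diagram symmetries, they are those in the table below,
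together with some elements for which $i$ is an end node adjacent to
$j$, $\ze_i=1$ and $\ze_j<0$. Nodes which are not end nodes are called
inner.
\begin{center}
\begin{tabular}{l|l|l}
type & element $(ij)$ & $(\ze_i,\ze_j)$ on $\mu_{(ij)}$\\ \hline
$A_\ell$ & $i,j$ adjacent and inner & $(1,0)$\\
 & $(12)$;\ $(21)$ & $(2,0)$;\ $(2,1)$\\
 & $(1j)$ with $3\leq j<\ell$;\ $(1\ell)$ & $(1,0)$;\ $(1,1)$\\ \hline
$B_\ell$, $D_\ell$ & $(12)$;\ $(21)$ & $(2,0)$;\ $(1,0)$\\
 & $(23)$, not for $D_4$ & $(1,-1)$\\
 & $(32)$, not for $D_4$ & $(1,0)$, but $(3,0)$ for $B_3$\\ \hline
$C_\ell$ & $(12)$;\ $(21)$ & $(2,-1)$;\ $(2,1)$\\
 & $(\ell-1,\ell)$;\ $(1\ell)$ & $(1,0)$;\ $(1,0)$
\end{tabular}
\end{center}
If an element of $S$ has values $(1,0)$, then $\Si\subset\{i,j\}$. If it
has $\ze_i=1$ and $\ze_j<0$, then $\Si=\{i\}$.

Let $\Si_S\subset\Si$ be the smallest set of crosses for which $S$ lies
in the Hasse diagram, and let $\fq$ be the corresponding parabolic. We
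verify (A) or (B) from Corollary \ref{3.2} for $w\in W_S$. Replacing $w$
by $w^\fq$, we may assume that $w\in W^\fq$, and we apply (W2) with the
crosses $\Si_S$. By (A), we are done whenever $|w|\leq2$. To ``use
$\ze$'' means to apply (B), with this $\fq$ unless another one is
specified. Recall that $\ze_k(\mu_w)<0$ if $w$ omits $k$.

\smallskip\noindent
\textit{Case 1: $\Si_S=\{i\}$.} By (W2), for each $(ij)\in S$ the element
$w$ omits the whole branch at $i$ which contains $j$. If $|S|\geq2$,
then the table shows that $i$ has two neighbours or is the central node
of $D_4$. In both cases $|w|\leq2$. Let $S=\{(ij)\}$. If
$\ze_j(\mu_{(ij)})\geq0$, use $\ze_j$. Otherwise, either $i$ is an end
node and $|w|\leq1$, or $(ij)=(23)$ in type $B$ or $D$ and
$w\in\{e,s_2,s_2s_1\}$.

\smallskip\noindent
\textit{Case 2: $|\Si_S|\geq2$ and, up to symmetry, all elements of $S$
involve $1$.} By the table, $S$ is one of
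$$
\{(12),(21)\},\quad\{(1j)\},\quad\{(12),(1j)\}
$$
with $j\geq3$, or, in type $A$, one of $\{(21),(1\ell)\}$ and
$\{(12),(21),(1\ell)\}$. If $w$ omits $1$, use $\ze_1$. So let $w$
involve $1$. If $(12)\in S$, then $w$ omits the other nodes of $\Si_S$
by (W1), and then $w=s_1$ by (W2). If $S=\{(1j)\}$, then $w$ omits $j$
and we use $\ze_j$.

This leaves $S=\{(21),(1\ell)\}$ in type $A$. Then $w$ omits $\ell$, and
no $s_2$ precedes an $s_1$ in $w$. So $w=s_1w'$, where $w'$ omits $1$
and $\ell$. We apply (B) to the parabolic with crosses $\{2,\ell\}$ and
to $\ze=\ze_1+\ze_\ell$. The elements of $S$ project to $(21)$ and
$s_\ell$, and $\ze$ vanishes on $\mu_{(21)}$ and on
$\mu_{s_\ell}=2\al_\ell-\theta$. The projection of $w$ omits $1$ and
$\ell$, so it gives the value $-2$.

\smallskip\noindent
\textit{Case 3: the remaining sets outside type $A$.} The types $E$ and
$F$ only occur in Case 1. In type $C$, the element $(1\ell)$ forces
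$\Si=\{1,\ell\}$ and $(\ell-1,\ell)$ forces $\Si\subset\{\ell-1,\ell\}$,
so nothing remains. In types $B$ and $D$, the element $(21)$ forces
$\Si\subset\{1,2\}$. Further, $(12)$ is compatible with $3\in\Si$ only
for $D_4$, and then $4\notin\Si$. So up to symmetry only
$S=\{(12),(32)\}$ for $D_4$ remains. There $w$ omits $2$ and $4$ by
(W2), so $|w|\leq2$.

\smallskip\noindent
\textit{Case 4: the remaining sets for $A_3$.} Suppose that $|w|\geq3$.
If $w$ omits a node, then up to symmetry $w=s_2s_3s_2$, and all elements
of $S$ involve $1$. This was treated above. So $w$ involves all nodes.
By (W1), and since $|\Si_S|\geq2$, the set $S$ is $\{(12),(32)\}$ or,
up to symmetry, $\{(12),(23)\}$. But then $w$ omits $2$, respectively
$3$, by (W2), which is a contradiction.

\smallskip\noindent
\textit{Case 5: the remaining sets for $A_\ell$ with $\ell\geq4$.}

(i) Suppose that $S$ contains an element with two adjacent inner nodes.
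Then $\Si=\{i,i+1\}$ with $2\leq i\leq\ell-2$. Besides $(i,i+1)$ and
$(i+1,i)$, the set $S$ can only contain $(21)$ if $i=2$, and
$(\ell-1,\ell)$ if $i=\ell-2$.

If $S$ contains both $(i,i+1)$ and $(i+1,i)$, then by (W1) and symmetry
we may assume that $w$ omits $i$. If $(i+1,i+2)\in S$, then $|w|\leq1$.
Otherwise all elements of $S$ involve $i$, and we use $\ze_i$.

If $S$ contains only one of the two, we may assume that it is $(i+1,i)$.
As $i\in\Si_S$, we get $i=2$ and $(21)\in S$. If $\ell=4$ and
$(34)\in S$, then $w$ omits $1$ and $4$, and $|w|\leq2$. Otherwise $S$
is exceptional. Then $w$ omits $1$, and no $s_3$ precedes an $s_2$. So
$w$ is one of $e$, $s_2$, $s_3\cdots s_k$ and $s_2s_3\cdots s_k$ with
$3\leq k\leq\ell$. For $s_3\cdots s_k$ we use $\ze_2$, which proves the
last claim of the theorem.

(ii) Suppose that, up to symmetry, $(1j)\in S$ with $3\leq j<\ell$. Then
$\Si=\{1,j\}$. Since we are not in Case 2, we have $j=\ell-1$, and $S$
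consists of $(1j)$, $(j\ell)$ and possibly $(12)$. So $w$ omits $\ell$
and one of $1$ and $j$. If it omits $1$, use $\ze_1+\ze_\ell$, whose
values on the three elements are $0$, $0$ and $1$. If it omits $j$, then
either $(12)\in S$ and $|w|\leq1$, or we use $\ze_j$.

(iii) Otherwise $S$ is contained in
$\{(12),(21),(\ell,\ell-1),(\ell-1,\ell),(1\ell)\}$. Since we are not in
Case 2, it contains one of the first two and one of the next two
elements. Up to symmetry there are three possibilities.

If $(12),(\ell,\ell-1)\in S$, then positivity forces $\Si=\{1,\ell\}$.
By (W2), $w$ omits all inner nodes, so $|w|\leq2$.

If $(12),(\ell-1,\ell)\in S$, then positivity forces $\Si=\{1,\ell-1\}$,
and $S$ has no further elements. Now $w$ omits $\ell$, and $s_1$ either
does not occur in $w$ or can be moved to the right end. Hence
$\ze_\ell(\mu_w)=-1$ and $\ze_1(\mu_w)\leq\ze_1(\mu_{s_1})=1$. We use
$\ze_1+2\ze_\ell$, whose values on the two elements of $S$ are $0$
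and $1$.

In the last case $S=\{(21),(\ell-1,\ell)\}$, since $(1\ell)$ is not
compatible with four crosses. Then $w$ omits $1$ and $\ell$, and we use
$\ze_1+\ze_\ell$, which vanishes on both elements of $S$.
\end{proof}

\subsection{The exceptional family}\label{4.3}
An exceptional condition can only occur for
$\fg=\mathfrak{sl}(\ell+1,\mathbb R)$. Indeed, the quaternionic real
forms admit no adjacent crosses, and for the unitary ones the
conjugation does not preserve $S$.

\begin{thm*}
For each $\ell\geq4$ and exceptional $S$, there is a homogeneous
geometry of class $S$ on which the truncated sequence is not a complex.
Moreover, $W_S\setminus R_S=\{s_2s_3\cdots s_k:4\leq k\leq\ell\}$.
\end{thm*}
\begin{proof}
\textit{The geometry.} Put $n=\ell-2$, and let the index $b$ run through
$4,\dots,\ell+1$. The matrix units $e_{31},e_{32},e_{b1},e_{b2},e_{b3}$
span $\fg_-$. We use the trace form, so their transposes are the dual
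basis of $\fp_+$. Consider
$$
\ka=e_{24}\wedge e_{34}\otimes e_{51}+e_{25}\wedge e_{35}\otimes e_{41}.
$$
Both summands arise from $\pm\ph_{(32)}$ by permuting the indices $b$, so
$\ka\in H_{(32)}$. Since $\partial\ka=0$ and $i_\ka\ka=0$, the bracket
$[X,Y]-\ka(X,Y)$ defines a Lie algebra $\fn$ on the space $\fg_-$. It
is nilpotent. Let $N$ be the corresponding simply connected group. The
Maurer--Cartan form of $N$ extends to a Cartan connection on $N\times P$
whose curvature function equals $\ka$ along $N\times\{e\}$. This
geometry is regular, normal and of class $S$. We identify forms with
functions $N\to C$. Then \eqref{td} holds, with the $\om^{-1}(X_a)$
being the left invariant vector fields.

The elements $e_{31},e_{b1},e_{b2},e_{b3}$ span a subalgebra $\fn'$ of
codimension one in $\fn$, with $[\fn',\fn']$ in the span of the
$e_{b1}$. Writing $N=\exp(\mathbb Re_{32})\exp(\fn')$, we get functions
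$t$ and $y^b$ on $N$ with the following property. On functions of $t$
and the $y^b$, the fields $e_{31}$ and $e_{b2}$ act as
$\partial/\partial t$ and $\partial/\partial y^b$, while $e_{b1}$ and
$e_{b3}$ act as zero.

\textit{An invariant subspace.} Write $dt=e_{13}$ and $dy^b=e_{2b}$. Let
$A$ and $B$ be differential forms in the variables $t,y^b$ with values
in the span of symbols $f_0$ and $f_b$. The pair $(A,B)$ stands for the
sum of two $C$--valued functions. They are obtained by multiplying the
form parts by $e_{23}$ on the right and substituting
$$
f_0\mapsto-e_{23},\ \ f_b\mapsto-e_{b3}\ \text{ in }A,\qquad
f_0\mapsto e_{21},\ \ f_b\mapsto e_{b1}\ \text{ in }B .
$$
Let $\iota_t$ and $\iota_b$ be the contractions with the coordinate
fields. We define operators by the following formulae, and by zero on
the other symbols:
\begin{gather*}
\sigma(a\otimes f_0)=\textstyle\sum_bdy^b\wedge a\otimes f_b,\qquad
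\epsilon(a\otimes f_b)=\iota_ba\otimes f_0,\\
m(a\otimes f_4)=dy^4\wedge a\otimes f_5,\qquad
m(a\otimes f_5)=dy^5\wedge a\otimes f_4 .
\end{gather*}
Let $d_0$ be the componentwise exterior derivative, and $d=d_0+\sigma$.
The factor $e_{23}$ kills all terms of $\delta$ and $\partial$ which
come from $e_{32}$, as well as the terms coming from $\partial e_{2b}$,
which is a multiple of $e_{23}\wedge e_{3b}$. The insertion $i_\ka$ is
zero on our forms, since they contain no $e_{1b}$. Computing the
remaining matrix commutators gives
\begin{align*}
\partial(A,B)&=(\sigma A,\ \sigma B+dt\wedge A),\\
\partial^*(A,B)&=-(\epsilon A+\iota_tB,\ \epsilon B),\\
\td(A,B)&=(dA,\ dB+dt\wedge A+mA).
\end{align*}
We have $\sigma m=m\sigma=0$, so $dm=-md$. Since also $d^2=0$, we get
$\td\td=0$ on such pairs. Further,
$$
-\square(A,B)=\big((\sigma\epsilon+\epsilon\sigma)A+\iota_t(dt\wedge A),\
(\sigma\epsilon+\epsilon\sigma)B+dt\wedge\iota_tB\big).
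$$
Declaring the monomials orthonormal, $\epsilon$ is adjoint to $\sigma$.
So $\pi_H$ is the orthogonal projection onto the pairs $(dt\wedge A',B)$
in which $A'$ and $B$ are free of $dt$ and are killed by $\sigma$ and
$\epsilon$. The forms killed by $\sigma$ and $\epsilon$ are spanned by
the trace free forms with values in the span of the $f_b$, and by
$dy^4\wedge\dots\wedge dy^{\ell+1}\otimes f_0$. By \eqref{lowest},
harmonic pairs $(0,B)$ with $B$ of degree $0,1,2$ lie in $H_{s_2}$,
$H_{(23)}$, $H_{s_2s_3s_4}$. Harmonic pairs $(dt\wedge A',0)$ with $A'$
of degree $0,1$ lie in $H_{(21)}$, $H_{s_2s_1s_3}$.

\textit{The composition.} Put $x=y^4f_4-y^5f_5$. Then
$\epsilon\,dx=0$, $\epsilon\,mx=0$, $d\,mx=0$, and
$$
m^2x=-dy^4\wedge dy^5\otimes(y^4f_4+y^5f_5).
$$
For $\ph=(-tx,\tfrac12t^2x)$ we obtain
$$
\td\ph=(-dt\wedge x-t\,dx,\ \tfrac12t^2dx-t\,mx).
$$
Both $\ph$ and $\td\ph$ are killed by $\partial^*$, so $\ph=\tL\al$ for
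$\al=(0,\tfrac12t^2x)$. Hence $\tD\al=\beta-\gamma$, where
$\beta=(0,\tfrac12t^2dx-t\,mx)$ has values in $H_{(23)}$ and
$\gamma=(dt\wedge x,0)$ has values in $H_{(21)}$. So the truncated
sequence maps $\al$ to $\beta$. Since $\td\td\ph=0$, we have
$\td\ph=\tL(\beta-\gamma)$, and therefore $\tD\beta=\tD\gamma$.

Now put $\lambda=(y^4dy^5-y^5dy^4)/(n-1)$ and
$\ps=(dt\wedge x+mx,\ \lambda\otimes f_0)$. Then $\partial^*\ps=0$,
$\pi_H\ps=\gamma$, and
$$
\td\ps=\big(-dt\wedge dx,\ \textstyle\sum_bdy^b\wedge\lambda\otimes f_b
+m^2x+d_0\lambda\otimes f_0\big).
$$
We have $\epsilon\sigma(\lambda\otimes f_0)=(n-1)\lambda\otimes f_0
=-\epsilon\,m^2x$. So $\partial^*\td\ps=0$ and $\ps=\tL\gamma$. The
component of $\tD\beta$ in $H_{s_2s_3s_4}$ is thus the harmonic part of
the second entry of $\td\ps$. For $n\geq3$, this contains the nonzero
term $dy^6\wedge\lambda\otimes f_6$. For $n=2$, it is
$2\,dy^4\wedge dy^5\otimes f_0$. Since $s_2s_3s_4\in W_S$, the truncated
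sequence is not a complex.

By Theorem \ref{3.4}, this computation also shows that
$H_{s_2s_3s_4}\subset I_S$. The lowest weight vector for $s_2\cdots s_k$
is $e_{23}\wedge\dots\wedge e_{2,k+1}\otimes Y$, where $Y=e_{\ell+1,1}$
for $k<\ell$ and $Y=e_{21}$ for $k=\ell$. Each of these arises from the
previous one by a wedge product, preceded in the last step by the action
of $e_{2,\ell+1}$. So they lie in $I_S$ for all $k\geq4$, and Theorem
\ref{4.2} completes the proof.
\end{proof}

\subsection{Quaternionic contact structures in dimension seven}\label{4.4}
These structures and their split analogs correspond to $C_3$ with
$\Si=\{2\}$. The component $(23)$ is the torsion and $(21)$ is the
curvature. So the torsion free structures form the class $S=\{(21)\}$,
and $W_S=\{e,s_2,s_2s_3,s_2s_3s_2\}$. Let $E$ and $F$ be the local rank
two bundles belonging to the nodes $1$ and $3$. Theorem \ref{4.1} and
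formula \eqref{lowest} give the following answer to the question raised
in \cite[4.6]{Cap}.

\begin{kor*}
On any torsion free (split) quaternionic contact manifold of dimension
seven, the BGG sequence of $\tilde\nabla$ induces a deformation complex
in the category of torsion free structures. Up to complexification and
densities, it has the form
$$
0\to\Ga(S^2E)\to\Ga(S^3E\otimes F)\to\Ga(S^5E\otimes F)\to\Ga(S^6E)\to0 .
$$
\end{kor*}

\subsection{Further examples}\label{4.5}
For Grassmannian and quaternionic structures take $A_\ell$ with
$\Si=\{2\}$ and $S=\{(21)\}$. For Lagrangean contact and CR structures
take $A_\ell$ with $\Si=\{1,\ell\}$ and $S=\{(1\ell)\}$. For quaternionic
contact structures take $C_\ell$ with $\Si=\{2\}$ and $S=\{(21)\}$. In
each case $W_S$ indexes the bundles of the complex in
\cite[section 4]{Cap}. In the dimensions covered by the theorems of that
section, the first two operators agree as well, as is shown there.

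Torsion free path geometries correspond to $A_\ell$ with $\Si=\{1,2\}$
and $S=\{(21)\}$. Their deformation complex has two bundles in each
degree $1\leq k<\ell$, indexed by $s_1\cdots s_k$ and
$s_2\cdots s_{k+1}$, and one bundle in each of the degrees $0$ and
$\ell$.

An almost Grassmannian structure of type $(p,q)$ with $p,q\geq3$ has two
harmonic torsions. If one of them vanishes, we are in the case
$\Si=\{p\}$, $S=\{(p,p-1)\}$ up to symmetry. Theorem \ref{4.2} then
gives a deformation complex with the $q+1$ bundles indexed by $e$ and by
$s_p\cdots s_k$ for $p\leq k<p+q$, although the other torsion may be
nonzero.

\end{document}
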